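# What plurality decisions are possible, and with how many voters

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§0 Introduction

§1 Basic definitions and facts

§2 When every decision is possible: menus of all sizes

[An explicit criterion, valid for every symmetric family. It contains the theorems of Shelah and of Saari.]

§3 The size of the majority

§4 The number of voters

[A fractional electorate can be rounded to a real one, changing each vote count, relative to an equal split, by only O(√log n).]

§5 Lower bounds

## §0 Introduction

McGarvey [McG53] proved that majority voting among linear orders can produce any tournament on n candidates. The number of voters needed has order n/log n, by Stearns [St59] and Erdős and Moser [EM64]. The best margin has order n^{-1/2}, by Alon [Al02].

The theorem has been extended in two directions. Saari [Sa89] kept the linear orders and enlarged the menus: the plurality rankings of all subsets of the candidates can be prescribed independently. This is the basis of Kalai's work on social indeterminacy [Ka04]. Shelah [Sh03] kept the pairs and, answering Kalai, allowed any symmetric family of tournaments as voters: everything is possible exactly when some member of the family is not regular. Larson, Matteo and Shelah [LMS10] added abstentions. Two further questions of Kalai are recorded in [Sh03]: how many voters are needed, and how large a majority can be demanded?

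We allow arbitrary menu sizes and arbitrary symmetric families together. For each fixed menu size we also answer both questions in the worst case over families, the first up to a logarithmic factor and the second up to a constant.

Let |X| = n and R ⊆ {2,…,n}. A *menu* is a subset of X whose size lies in R. A choice function picks an element from every menu. A profile ⟨c_i : i ∈ J⟩ *decides* the choice function d if, in every menu A, each x ≠ d(A) gets fewer than |J|/|A| votes. It does so *with margin* ε if each such x gets at most (1/|A| − ε)|J| votes. For pairs this is strict majority.

**0.1 Conclusion.** For a nonempty family 𝔇 of choice functions, closed under permutations of X, the following are equivalent:

- (A) every choice function is decided by a profile from 𝔇;
- (B) for every assignment of a linear order to each menu, some profile from 𝔇 has these orders as its plurality rankings;
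- (C) for every type λ, the matrix of imbalances (Δ_λ^r(c)), with rows c ∈ 𝔇 and columns r ∈ R_λ, has linearly independent columns.

There are at most n types, and the imbalances are explicit signed counts (see 1.3). For R = {2}, clause (C) is Shelah's condition. In 2.2 we verify (C) for voters who choose the element of a prescribed rank in a linear order. This gives Saari's theorem, and also its analogue for the second-best and median procedures considered in [KRS02].

**0.2 Conclusion.** Fix r ≥ 2, let R = {r}, and let n be large.

1. If 𝔇 satisfies (A), then every choice function is decided by O(n^r log² n) voters from 𝔇, with margin Ω(n^{-r}). The same number of voters suffices in (B).
2. If gcd(n,r) = 1, then there are a family 𝔇 satisfying (A) and a choice function d such that every profile from 𝔇 deciding d has Ω(n^r) voters and margin O(n^{-r}).

Sampling voters at random from a distribution with margin n^{-r} would give only O(n^{2r} log n). We do not know whether the factor log² n in 0.2(1) can be removed for all r.

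For a single menu size we also classify the families that fail (A). If voters may use lotteries, as proposed in the last section of [Sh03], there are exactly 2^{2r−2} possible sets of outcomes when n ≥ 2r−1 (see 2.3).

The use of representations of the symmetric group in voting theory is established; see [DEMO09]. Alternating sums over disjoint transpositions go back to Graver and Jurkat [GJ73], and were used for discrepancy by Bollobás and Scott [BS15]. Kuperberg, Lovett and Peled [KLP17] treat related existence problems by Fourier analysis. We instead round at a sequence of scales, using the Gram–Schmidt walk [BDGL19] at each.

**0.3 Notation.** G is the group of permutations of X, and E_π is the average over G. Inner products use counting measure, and ‖·‖ is the Euclidean norm. From §3 on, C and the constants in O(·) and Ω(·) depend only on r. An unindexed C may change from line to line.

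## §1 Basic definitions and facts

**1.1 Hypothesis.**

- (a) P is the set of pairs (A,x) with A a menu and x ∈ A.
- (b) A *ballot* is a function c : P → [0,1] ∩ ℚ with Σ_{x∈A} c(A,x) = 1 for each A. Choice functions are the ballots with values 0 and 1.
- (c) 𝔇 is a finite nonempty G-invariant set of ballots, and q is a common denominator of their values. For choice functions, q = 1.

**1.2 Definition.** Let M be the space of functions y : P → ℝ with Σ_{x∈A} y(A,x) = 0 for all A. Then M = ⊕_{r∈R} M_r, according to the size of A.

Put v_c(A,x) = c(A,x) − 1/|A|, and let V ⊆ M be the span of the v_c for c ∈ 𝔇. The *excess* of a profile is Σ_{i∈J} v_{c_i}.

**1.3 Definition.** We define two *types* λ of *level* j, and for each a test function e_λ^r ∈ M_r.

1) The type T_j occurs in size r if 1 ≤ j ≤ min(r−1, n−r+1). Fix disjoint pairs {a_i,b_i} for i ≤ j. If I contains one point from each pair, let sgn(I) = (−1)^{|I∩{b_1,…,b_j}|}. Put

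$$e^r_{T_j}(A,x)=\sum_I \operatorname{sgn}(I)\,\mathbf 1[I\subseteq A]\,\bigl(\mathbf 1[x\in I]-j/r\bigr).$$

2) The type H_j occurs in size r if 2 ≤ j ≤ min(r, n−r+1). Fix a triple {p_1,p_2,p_3} and j−2 pairs {a_i,b_i}, all disjoint. Put

$$e^r_{H_j}(A,x)=\prod_{i=1}^{j-2}\bigl(\mathbf 1[a_i\in A]-\mathbf 1[b_i\in A]\bigr)\sum_{k\in\mathbb Z/3}\mathbf 1[p_k,p_{k+1}\in A]\bigl(\mathbf 1[x=p_k]-\mathbf 1[x=p_{k+1}]\bigr).$$

3) The points fixed for a type are the same for all r. Let R_λ be the set of r ∈ R in which λ occurs. The *imbalance* of a ballot c is

$$\Delta^r_\lambda(c)=\langle c,e^r_\lambda\rangle=\langle v_c,e^r_\lambda\rangle .$$

For a tournament, the T_1-imbalance is the difference of the scores of a_1 and b_1. The H_2-imbalance is a sum of three signs, so it is never zero.

**1.4 Claim.** Every rational vector of V has a positive multiple that is the excess of a profile from 𝔇.

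*Proof.* The stabilizer of a menu is transitive on that menu. So M has no nonzero invariant vector, and

$$\mathbb E_\pi\,\pi y=0\qquad(y\in M).\tag{1}$$

Write the given vector as a rational combination of the v_c. By (1), the sum of all the v_c is zero, so we may add a constant that makes all coefficients positive. Now clear denominators. ∎

We use standard facts on the Specht modules S^λ [FH91, Lecture 4]. In particular, they are absolutely irreducible and pairwise non-isomorphic. Identify T_j with the partition (n−j, j), and H_j with (n−j, j−1, 1).

**1.5 Claim.** M_r is the orthogonal sum of one copy of S^λ for each type λ occurring in size r. For each λ there is a fixed polytabloid p_λ ∈ S^λ such that, for every r ∈ R_λ, some G-embedding Θ_r : S^λ → M_r sends p_λ to e_λ^r.

*Proof.* M_r is induced from the module S^{(r−1,1)} ⊗ 1 of S_r × S_{n−r}. By Pieri's rule, its constituents are the partitions (λ_1,λ_2,λ_3) of n with λ_1 ≥ r−1 ≥ λ_2 ≥ 1 ≥ λ_3, each occurring once. These are the types listed in 1.3.

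A tabloid of shape T_j is a j-set I. A tabloid of shape H_j is a pair (I,a) with |I| = j and a ∈ I. Define G-maps into M_r by

$$\Theta_r(I)(A,x)=\mathbf 1[I\subseteq A](\mathbf 1[x\in I]-j/r),\qquad \Theta_r(I,a)(A,x)=\mathbf 1[I\subseteq A](\mathbf 1[x=a]-1/r).$$

Take a tableau whose nontrivial columns are the pairs, and the triple if any, from 1.3. With a suitable order inside the columns, its polytabloid p_λ maps to e_λ^r.

It remains to see that e_λ^r ≠ 0. For T_j, let A consist of a_1,…,a_j, b_1 and r−j−1 points outside the pairs. Then e(A,a_1) = 1. For H_j, let A consist of p_1, p_2, a_1,…,a_{j−2} and r−j points outside the pairs and the triple. Then e(A,p_1) = 1. In both cases there are enough points because j ≤ n−r+1. ∎

## §2 When every decision is possible: menus of all sizes

**2.1 Main Claim.** Under 1.1, each of the clauses (A), (B), (C) of 0.1 is equivalent to V = M.

*Proof.* If V = M, then (A) and (B) follow from 1.4.

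Suppose instead that some nonzero g ∈ M is orthogonal to V. Let d(A) maximize g(A,·). The excess y of a profile deciding d would satisfy

$$\langle g,y\rangle=\sum_A\sum_{x\ne d(A)}\bigl(g(A,x)-g(A,d(A))\bigr)\,y(A,x)>0 .$$

This is impossible, so (A) fails. Next order each menu by the values of g, breaking ties arbitrarily. An excess y with these rankings would satisfy

$$\langle g,y\rangle=\sum_A\frac1{|A|}\sum_{\{x,x'\}\subseteq A}\bigl(g(A,x)-g(A,x')\bigr)\bigl(y(A,x)-y(A,x')\bigr)>0 .$$

So (B) fails too.

Finally, V ≠ M if and only if some irreducible submodule of M is orthogonal to V. By 1.5 and Schur's lemma, the irreducible submodules of type λ are the images of the maps Σ_{r∈R_λ} t_rΘ_r with t ≠ 0. Such an image is generated by Σ t_r e_λ^r. Since V is invariant, the image is orthogonal to V exactly when Σ_r t_rΔ_λ^r(c) = 0 for all c ∈ 𝔇. So V ≠ M if and only if (C) fails. ∎

This proves 0.1.

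**2.2 Claim.** For each r ∈ {2,…,n} fix ρ(r) ∈ {1,…,r}. Let 𝔇 consist of the choice functions that, for some linear order of X, pick from each menu A its ρ(|A|)-th element. Then (A) and (B) hold with R = {2,…,n}.

*Proof.* We check (C). Fix a type λ, and consider orders in which its distinguished points form a consecutive block:

- a_j,…,a_2, a_1, b_1, b_2,…,b_j for T_j;
- a_{j−2},…,a_1, p_1, p_2, p_3, b_1,…,b_{j−2} for H_j.

Let n′ be the number of other points, and let m of them precede the block. Put ℓ = j for T_j and ℓ = j−1 for H_j, and put D = r−1−ℓ. For r ∈ R_λ we have 0 ≤ D ≤ n′. We claim that the choice function c of this order satisfies

$$\Delta^r_\lambda(c)=(-1)^{\ell-1}\,[z^{\rho(r)-1}]\;(1-z)^{\ell}\sum_k\binom mk\binom{n'-m}{D-k}z^k. \tag{2}$$

*The type T_j.* The test function vanishes on menus that miss a pair or contain two whole pairs. On menus meeting every pair once, whether the chosen element lies in the block depends only on the outside points. So these menus cancel.

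On a menu containing exactly one whole pair {a_i,b_i}, the test function is ±(1[x=a_i] − 1[x=b_i]). If i ≠ 1, exchanging the adjacent points a_1 and b_1 cancels these terms. If i = 1, the element a_1 has rank k+t+1 and b_1 has rank k+t+2. Here k counts the outside points of the menu that precede the block, and t counts its points among a_2,…,a_j. The sign is (−1)^{j−1−t}. Summing gives (2).

*The type H_j.* Only menus with two points of the triple and one point of each pair contribute. The pairs p_1p_2, p_2p_3 and p_3p_1 each give the sum just computed, with j−2 outer pairs, and with signs +, +, − respectively. This again gives (2).

The right side of (2) is a polynomial in m of degree at most D. Its coefficient of m^D is

$$\pm[z^{\rho(r)-1}]\,(1-z)^{\ell+D}/D!=\pm\binom{r-1}{\rho(r)-1}\Big/D!\neq0 .$$

So different r give polynomials of different degrees, all at most n′. They are linearly independent as functions on {0,…,n′}, and (C) follows. ∎

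Let cl(𝔇) ⊆ {−,0,+}^P be the set of sign patterns of excesses of profiles from 𝔇. When R = {r}, call λ *balanced* for 𝔇 if Δ_λ^r vanishes on 𝔇.

**2.3 Conclusion.** Let R = {r} and n ≥ 2r−1. Then cl(𝔇) = cl(𝔇′) if and only if the two families have the same balanced types. Under 1.1 there are exactly 2^{2r−2} closures.

*Proof.* By 1.5, V is the sum of the components of unbalanced type. By 1.4, cl(𝔇) is the set of sign patterns of the rational vectors of V. So the balanced types determine the closure.

Suppose λ is unbalanced for 𝔇 and balanced for 𝔇′. Then the sign pattern of e_λ^r lies in cl(𝔇). It does not lie in cl(𝔇′), since any vector with this pattern has positive inner product with e_λ^r.

There are 2r−2 types. Any set of them is the set of unbalanced types of some family: take the constant ballot and the G-images of 1/r + εe_λ^r for the chosen λ, with ε > 0 small and rational. ∎

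For r = 2 this gives four cases, as in [LMS10].

## §3 The size of the majority

**3.1 Hypothesis.** From now on R = {r}, and n is large in terms of r. Let Λ be the set of unbalanced types. For y ∈ M, let y_λ be its component of type λ. Let N_λ = dim S^λ.

If λ has level j, then N_λ ≤ n^j, because there are at most n^j tabloids. Since M is multiplicity-free, Schur's lemma gives, for all v, y ∈ M,

$$\mathbb E_\pi\,\langle \pi v_\lambda,y\rangle\,\pi v=\frac{\|v_\lambda\|^2}{N_\lambda}\,y_\lambda. \tag{3}$$

**3.2 Definition.** For y ∈ V, let mass(y) be the least value of Σ t_c over all representations y = Σ_{c∈𝔇} t_c v_c with real t_c ≥ 0.

Mass is subadditive. By (1), for c ∈ 𝔇,

$$|\varphi|\le K\quad\Longrightarrow\quad \operatorname{mass}\bigl(\mathbb E_\pi\,\varphi(\pi)\,\pi v_c\bigr)\le 2K, \tag{4}$$

since φ may be replaced by φ + K.

**3.3 Claim.** For every y ∈ V we have mass(y) ≤ C q n^r ‖y‖_∞.

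*Proof.* Fix λ ∈ Λ of level j, and write e = e_λ^r. Choose c ∈ 𝔇 with ⟨v_c,e⟩ ≠ 0. The values of e are multiples of 1/r, so |⟨v_c,e⟩| ≥ 1/(qr).

For the tableau in the proof of 1.5, let κ be the signed sum over its column group Col, and let α be the average over its row group. The Young symmetrizer κα has rank one on S^λ and kills every other irreducible module. It satisfies (κα)² = γκα, where

$$\gamma=\frac{n!}{N_\lambda\prod_i\lambda_i!}\ge1$$

by the hook length formula. Hence Y = κακ acts on M as a self-adjoint operator with range ℝe and trace β = |Col|γ ≥ 1. That is,

$$Yv_c=\beta\,\langle v_c,e\rangle\,e/\|e\|^2 .$$

Apply (3) with v = e, and substitute this expression for e:

$$y_\lambda=\frac{N_\lambda}{\beta\langle v_c,e\rangle}\;\mathbb E_\pi\,\langle\pi e,y\rangle\,\pi Yv_c .$$

The function e is bounded and has O(n^{r−j}) nonzero values. So |⟨πe,y⟩| ≤ Cn^{r−j}‖y‖_∞. The absolute values of the coefficients of Y in the group algebra sum to at most |Col|² ≤ C. Expanding Y and changing variables, we get y_λ = E_π φ(π)πv_c with |φ| ≤ Cqn^r‖y‖_∞. Use (4), and sum over λ. ∎

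## §4 The number of voters

**4.1 Main Claim.** Suppose V ≠ 0. For every y ∈ V there is a profile from 𝔇 with at most mass(y) + Cn^r log² n voters whose excess y′ satisfies ‖y′ − y‖_∞ ≤ C√(log n).

The plan is to include many small groups of voters, each of which can be set in two ways. The difference between the two settings comes in about log n scales. The groups of one scale cancel the error left by the previous scale, and leave an error of their own scale. We do this one level at a time, since groups designed for level j do not disturb lower levels.

A random vector Z is *σ-subgaussian* if E exp⟨θ,Z⟩ ≤ exp(σ²‖θ‖²/2) for all θ. We quote two results.

**4.2 Fact** (Gram–Schmidt walk [BDGL19]). Let u_1,…,u_K be vectors of norm at most 1, and let x ∈ [−1,1]^K. There is a random ε ∈ {−1,1}^K such that Σ(ε_k − x_k)u_k is √40-subgaussian.

By translation and scaling, we may use 4.2 to round arbitrary real numbers to neighbouring integers, or to neighbouring odd integers.

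**4.3 Fact** (matrix Chernoff bounds [Tr12]). Let S be a sum of independent positive semidefinite N × N matrices, each of norm at most L.

1. If E S ⪰ aI, then Pr[λ_min(S) ≤ a/2] ≤ N exp(−a/(8L)).
2. If E S ⪯ I, then Pr[λ_max(S) ≥ t] ≤ N(3/t)^{t/L} for t ≥ 3.

**4.4 Definition.** Let c ∈ 𝔇. Let τ_1,…,τ_j be permutations with pairwise disjoint supports, each a product of at most s disjoint transpositions. The associated *switch* of order j and scale s, and its *centre*, are

$$u=\tfrac12\prod_{i=1}^j(1-\tau_i)\,v_c,\qquad w=\tfrac12\prod_{i=1}^j(1+\tau_i)\,v_c .$$

Each of w + u and w − u is the excess of 2^{j−1} voters from 𝔇.

For λ ∈ Λ of level j, let m_λ = max_{c∈𝔇} ‖(v_c)_λ‖, which is positive. Let m_λ(s) be the maximum of ‖u_λ‖ over switches of order j and scale s.

**4.5 Claim.** Let λ ∈ Λ have level j.

1. A switch of order j has no component of level less than j.
2. m_λ(2s) ≤ 2^j m_λ(s).
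3. m_λ(1) ≤ Cn^{(r−j)/2}.
4. N_λ ≥ n^j/C, and m_λ(s) ≥ m_λ/C for s ≥ n.

*Proof.* The τ_i are commuting involutions, so Q = Π(1−τ_i)/2 is an orthogonal projection. The switch is 2^{j−1}Qv_c.

1) The set I of a tabloid of level less than j misses the support of some τ_i. So Q kills that tabloid. Hence Q kills every component of level less than j.

2) Split each τ_i as τ′τ″, where the factors have disjoint supports and at most s transpositions each. Then 1 − τ′τ″ = (1−τ′) + (1−τ″)τ′. Since 𝔇 is invariant, expanding the product writes the switch as a sum of 2^j switches of scale s.

3) A switch of scale 1 is bounded by 2^{j−1}. It vanishes on every menu that misses the support of some τ_i. So it has O(n^{r−j}) nonzero values.

4) Let each τ_i consist of t = ⌊(n−1)/(2j)⌋ transpositions, and let z be a point fixed by all of them. We show that Q has rank at least t^j on S^λ.

Choose one transposition (a_i b_i) from each τ_i, and put I = {a_1,…,a_j}.

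- For T_j, take the polytabloid with columns {a_i,b_i}. It is fixed by Q.
- For H_j, take the polytabloid with columns {a_1,a_2,z} and {a_i,b_i} for i ≥ 3. The projection Q kills those of its tabloids whose set contains z, as in (1). So its image under Q is a nonzero multiple of Q((I,a_1) − (I,a_2)), which is nonzero.

In both cases the image is supported on tabloids whose sets are transversals of the chosen transpositions. The t^j choices give disjoint supports. This proves the rank bound, and with it the bound on N_λ.

Now let c attain m_λ. By Schur's lemma,

$$\mathbb E_\pi\|Q\pi (v_c)_\lambda\|^2=m_\lambda^2\,\frac{\operatorname{rank}(Q|_{S^\lambda})}{N_\lambda}\ge m_\lambda^2\,(t/n)^j .$$

Some π does at least as well as the average. ∎

*Proof of 4.1.* Let h = ⌈log₂ n⌉. A *stage* is a pair (j,s), where j is the level of some member of Λ and s ∈ {2^h,…,2,1}. Order the stages by increasing j, and within a level by decreasing s. By 4.5(2) and 4.5(4), all the numbers m_λ(s) are positive. For a stage (j,s) put

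$$W z=\sum_{\lambda\in\Lambda\text{ of level }j} z_\lambda/m_\lambda(s).$$

Every switch of order j and scale s has ‖Wu‖ ≤ √2. Let C_1 be a large constant, to be fixed in Step 4.

**Step 1: choosing the switches.** For each stage (j,s) and each λ ∈ Λ of level j, take a switch attaining m_λ(s). Include in the stage ⌈C_1n^j log n⌉ independent uniformly random G-images of it, together with their centres. The total number of switches is K = O(n^r log² n).

Let u_k be the switches of one stage, of level j. With probability 1 − o(1), the following hold in all stages:

$$S:=\sum_k (Wu_k)(Wu_k)^{\mathsf T}\succeq \tfrac12C_1(\log n)\,I\quad\text{on the range of }W, \tag{5}$$

$$\sum_k (u_k)_\mu (u_k)_\mu^{\mathsf T}\preceq m_\mu^2(\log n)\,I\quad\text{for each }\mu\in\Lambda\text{ of level greater than }j. \tag{6}$$

For (5), identity (3) gives E S ⪰ C_1(log n)I. Apply 4.3(1) with L = 2 and C_1 large.

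For (6), we have ‖(u_k)_μ‖ ≤ 2^r m_μ and N_μ ≥ n^{j+1}/C. So by (3) the expectation of the sum is at most m_μ²I for large n. Divide by m_μ² and apply 4.3(2) with t = log n.

**Step 2: cancelling the centres.** Let B be the sum of all the centres. We show that, with probability 1 − o(1),

$$B=B'+B'',\qquad \operatorname{mass}(-B')\le Cn^r\log^{3/2}n,\qquad \|B''\|_\infty\le1. \tag{7}$$

Fix λ ∈ Λ and a vector v = v_c with ‖v_λ‖ = m_λ. By (3), B_λ = E_π φ(π)πv, where

$$\varphi(\pi)=N_\lambda\,\langle\pi v_\lambda,B\rangle/m_\lambda^2 .$$

For fixed π, the quantity φ(π)/N_λ is a sum of K independent variables of mean zero. Each is bounded by 2^r and, by (3), has variance at most 4^r/N_λ. By Bernstein's inequality, outside an event of probability n^{−10r},

$$|\varphi(\pi)|\le C\bigl(\sqrt{KN_\lambda\log n}+N_\lambda\log n\bigr)\le Cn^r\log^{3/2}n .$$

By Markov's inequality, with probability 1 − o(1) this bound fails for at most an n^{−5r} fraction of the permutations π. Always |φ| ≤ 2^rKN_λ ≤ n^{3r}. So the exceptional permutations contribute at most n^{−2r} to each coordinate of B_λ. Put their contribution into B″ and the rest into B′. Summing over λ and using (4) gives (7).

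Fix switches satisfying (5), (6) and (7). From now on all randomness comes from 4.2.

**Step 3: rounding.** Write y − B′ = Σ t_c v_c with t_c ≥ 0 and Σ t_c ≤ mass(y) + mass(−B′). Round the t_c to neighbouring integers k_c ≥ 0, applying 4.2 to the bounded vectors

$$\bigl(1,\ ((v_c)_\lambda/m_\lambda)_{\lambda\in\Lambda}\bigr).$$

Call the resulting subgaussian vector Γ_0, and put Z = Σ(k_c − t_c)v_c. Then Z_λ = m_λ(Γ_0)_λ. The first coordinate shows that Σ k_c ≤ Σ t_c + log n with probability 1 − o(1).

Now go through the stages in order. At the stage (j,s), with switches u_k, put

$$x_k=-\langle S^{-1}Wu_k,\;WZ\rangle .$$

Then W(Z + Σ x_ku_k) = 0. Round each x_k to a neighbouring odd integer ε_k, applying 4.2 to the bounded vectors

$$\bigl(Wu_k,\ ((u_k)_\mu/m_\mu)_{\mu\in\Lambda\text{ of level}>j}\bigr).$$

Let Γ be the resulting vector. Conditionally on everything earlier, it is C-subgaussian, with C independent of C_1. Replace Z by Z + Σ ε_ku_k. This has three effects.

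- (i) The components of level less than j do not change, by 4.5(1).
- (ii) For λ of level j, the new Z_λ equals m_λ(s)Γ_λ.
- (iii) For μ of level greater than j, the vector Z_μ/m_μ changes by Γ_μ + L(WZ). Here Z is the old error, and L is a fixed linear map of norm at most 1.

To see (iii), note that the map WZ ↦ x has norm at most (½C_1 log n)^{−1/2} by (5). The map x ↦ Σ x_k(u_k)_μ/m_μ has norm at most (log n)^{1/2} by (6).

**Step 4: all the ε_k are ±1.** List the rounding vectors as Γ_0, Γ_1, …. Call a random vector *σ-controlled* if it has the form Σ L_tΓ_t, with fixed linear maps L_t satisfying Σ‖L_t‖² ≤ σ². Conditioning successively shows that such a vector is Cσ-subgaussian. The parameter σ obeys the triangle inequality.

Suppose that, when level j begins, Z_μ/m_μ is σ-controlled for all μ ∈ Λ of level at least j. For the first level this holds with σ = 1.

At the first stage of level j, the vector WZ is Cσ-controlled, by 4.5(4). At each later stage of the level, (ii) and 4.5(2) show that WZ is the image of the preceding Γ under a map of norm at most 2^r. These later stages use different vectors Γ_t, so the squares of their parameters add.

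Hence, by (iii), when level j ends, each Z_μ/m_μ of higher level is (Cσ + C√(h+1))-controlled. There are at most r levels. So at every stage WZ is C_2√(log n)-subgaussian, where C_2 does not depend on C_1.

By (5), ‖S^{−1}Wu_k‖ ≤ 2√2/(C_1 log n). Therefore

$$\Pr[\,|x_k|\ge1\,]\le 2\exp\Bigl(-\frac{C_1^2\log n}{16\,C_2^2}\Bigr).$$

Choose C_1 so large that this is o(n^{−r−1}). Then, with probability 1 − o(1), every x_k of every stage lies in (−1,1), and every ε_k is ±1.

**Step 5: the profile.** Take k_c copies of each ballot c. For each switch u_k, with centre w_k, add the voters whose excess is w_k + ε_ku_k. The number of voters is at most mass(y) + Cn^r log² n. The total excess is

$$(y-B')+B+Z=y+B''+Z,$$

where Z is the final error.

By (i) and (ii), if λ ∈ Λ has level j, then Z_λ = m_λ(1)Γ_λ, where Γ belongs to the stage (j,1). The group G is transitive on P. So the indicator of any point of P has λ-component of norm

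$$\sqrt{N_\lambda/|P|}\le Cn^{(j-r)/2}.$$

Together with 4.5(3), this shows that each coordinate of Z_λ is C-subgaussian. A union bound over P and Λ gives ‖Z‖_∞ ≤ C√(log n) with probability 1 − o(1). ∎

*Proof of 0.2(1).* By 2.1 we have V = M. Given a choice function d, apply 4.1 to y = (log² n)v_d. By 3.3, the resulting profile has O(n^r log² n) voters. For x ≠ d(A), its excess at (A,x) is at most

$$-\frac{\log^2 n}{r}+C\sqrt{\log n}\le-\frac{\log^2 n}{2r}.$$

So it decides d with margin Ω(n^{−r}).

For (B), take y(A,x) = ((r+1)/2 − i) log² n, where i is the prescribed rank of x in A. Consecutive values differ by log² n, which exceeds twice the rounding error. ∎

For ballots with common denominator q, the same proof gives O(qn^r log² n) voters and margin Ω(1/(qn^r)).

## §5 Lower bounds

*Proof of 0.2(2).* Let X = ℤ/n. Since gcd(n,r) = 1, translations act freely on the r-subsets of X. So there is a choice function c commuting with translations. Under c all candidates win equally many menus, and therefore

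$$\sum_{A\ni x}v_c(A,x)=0\qquad\text{for every }x .$$

Let c′ differ from c on exactly one menu, and let 𝔇 consist of the G-images of c and c′. The vector v_{c′} − v_c is the difference of the indicators of two points (A,x) and (A,x′). Its G-images span M, so 𝔇 satisfies (A).

Fix U ⊆ X with |U| = ⌊n/2⌋, and put

$$f(y)=\sum_{x\in U}\sum_{A\ni x}y(A,x).$$

Every member of 𝔇 has f ≤ 1. So the excess y of any profile has f(y) ≤ |J|.

Let d choose from A ∩ U whenever this set is nonempty, and suppose that a profile decides d with margin ε. A menu contained in U or disjoint from U contributes 0 to f(y). Any other menu contributes −Σ_{x∈A∖U} y(A,x). This is at least ε|J|. It is also a positive multiple of 1/r.

There are Ω(n^r) menus of the second kind. Hence ε = O(n^{−r}) and |J| = Ω(n^r). ∎

Lastly, no single isomorphism class of voters can guarantee a fixed margin, such as a 51% majority.

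**5.1 Claim.** If 𝔇 is the orbit of one ballot, then some choice function cannot be decided with margin exceeding C√(log n / n^{r−1}).

*Proof.* Choose d uniformly at random. For fixed c, the inner product ⟨v_c,v_d⟩ = Σ_A v_c(A,d(A)) is a sum of at most n^r independent bounded variables of mean zero. By Hoeffding's inequality and |𝔇| ≤ n!, some d satisfies

$$\langle v_c,v_d\rangle\le C\sqrt{n^{r+1}\log n}\qquad\text{for all }c\in\mathfrak D .$$

If a profile with excess y decides d with margin ε, then

$$\langle y,v_d\rangle=\sum_A y(A,d(A))\ge(r-1)\,\varepsilon\,|J|\binom nr .$$

Comparing the two bounds proves the claim. ∎
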